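\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\M{\mathcal M}
\newcommand\Reg{\mathcal R}
\newcommand\Sing{\mathfrak S}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Prime values of the sum of prime divisors]{Prime values of the sum of prime divisors and primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of composite $n\le x$ whose prime divisors add up to a prime lies between $(e^\gamma+o(1))x/\log x$ and $(\frac75e^\gamma+o(1))x/\log x$, whether or not multiplicities are counted. This settles the order of magnitude; the previous lower bound, due to Luca and Moodley, had order $x/(\log x)^3$. The excess over $e^\gamma x/\log x$ is an average of the variance of primes in short intervals, so that the lower bound is sharp under the Riemann Hypothesis. Under the Generalized Riemann Hypothesis we obtain an expansion with error $O(x/(\log x)^{2-\epsilon})$, whose second term is positive and of order $x/(\log x)^{3/2}$.
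\end{abstract}

\maketitle

\section{Introduction}
The sum of the prime divisors of an integer is among the most familiar of the large additive functions. It comes in two forms,
$$\beta(n)\coloneqq\sum_{p\mid n}p\qquad\text{and}\qquad A(n)\coloneqq\sum_{p^k\parallel n}kp,$$
whose study goes back to Hall \cite{hall}, Alladi and Erd\H os \cite{AE}, and Erd\H os and Pomerance \cite{EP}. Their values are expected to have the arithmetic properties of random integers of the same size. For residue classes this is well understood; see \cite{goldfeld} for fixed moduli and \cite{PSR} for moduli up to a power of $\log x$. Such information, fed into a sieve, bounds the number of prime values from above, but it does not produce any. The purpose of this paper is to count the prime values.

Throughout, $f$ denotes either $\beta$ or $A$. Since $f(p)=p$ for every prime $p$, the quantity of interest is
$$N(x)\coloneqq\#\{n\le x:\ n\text{ is composite and }f(n)\text{ is prime}\}.$$
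For $f=\beta$, Pollack \cite{pollack} proved that $N(x)\ll x/\log x$. Luca and Moodley \cite{LM} proved that
$$\frac{x}{(\log x)^3}\ll N(x)\ll\frac x{\log x},$$
and expressed the belief that the upper bound is closer to the truth. We know of no later improvement. The usual heuristic, for which we claim no originality, gives $f(n)$ a chance of about $1/\log P(n)$ of being prime, where $P(n)$ is the largest prime factor of $n$. It leads to the prediction
\begin{equation}\label{eq:prediction}
N(x)\sim e^\gamma\frac x{\log x}\qquad\text{as }x\to\infty.
\end{equation}

Our first theorem identifies the difference between the two sides of \eqref{eq:prediction}. For $X>1$ and $H>0$, put
$$V(X,H)\coloneqq\frac1X\int_0^X\left(\frac{\pi(t+H)-\pi(t)}{H/\log X}-1\right)^2dt,\qquad V^*(X,H)\coloneqq\min\{V(X,H),3\}.$$
As usual, $\rho$ denotes Dickman's function, which satisfies $\int_0^\infty\rho(v)\,dv=e^\gamma$.

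\begin{thm}\label{thm:formula}
As $x\to\infty$, we have
$$N(x)=\frac x{\log x}\left(e^\gamma+\int_0^1\!\!\int_0^\infty V^*(X,X^\theta)\,\rho(v)\,dv\,d\theta+o(1)\right),$$
where $X$ stands for $x^{1/(1+\theta+\theta v)}$ inside the integral.
\end{thm}

The integrand is nonnegative. Thus irregularities in the distribution of primes can only increase $N(x)$, and the lower bound in \eqref{eq:prediction} holds without any knowledge of primes in short intervals. For the upper bound we use the work of Guth and Maynard \cite{GM}.

\begin{thm}\label{thm:bounds}
As $x\to\infty$, we have
$$(e^\gamma+o(1))\frac x{\log x}\le N(x)\le\left(\frac75e^\gamma+o(1)\right)\frac x{\log x}.$$
In particular, $N(x)\asymp x/\log x$.
\end{thm}

The full prediction turns out to be equivalent to an averaged form of the prime number theorem in almost all intervals of length $X^\theta$, with $\theta$ arbitrarily small.

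\begin{thm}\label{thm:criterion}
The relation \eqref{eq:prediction} holds if and only if
\begin{equation}\label{eq:criterion}
\lim_{x\to\infty}\int_0^1\!\!\int_0^1V^*(x^s,x^{s\theta})\,d\theta\,ds=0.
\end{equation}
In particular, \eqref{eq:prediction} follows from the Riemann Hypothesis.
\end{thm}

Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), we can go beyond the main term. For $0<z\le1$, let $\rho_z$ be the continuous function on $(0,\infty)$ with $\rho_z(u)=u^{z-1}/\Gamma(z)$ for $u\le1$ and
$$u\rho_z'(u)+(1-z)\rho_z(u)+z\rho_z(u-1)=0\qquad(u>1).$$
Thus $\rho_1=\rho$. Put $I(z)\coloneqq\int_0^\infty\rho_z(u)(1+u)^{1-z}\,du$. For $\mu(r)=1$ and $(a,r)=1$, define
$$E(a/r)\coloneqq\prod_p\left(1-\frac1p\right)^{1/\phi(r)}\sum_{j\ge0}\frac{e(af(p^j)/r)}{p^j},\qquad c_r\coloneqq\frac{I(1/\phi(r))}{\phi(r)^2}\sum_{\substack{a\bmod r\\(a,r)=1}}E(a/r).$$
The product, taken over primes in increasing order, converges by the prime number theorem for progressions.

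\begin{thm}\label{thm:expansion}
Assume GRH, and fix $\epsilon\in(0,1)$. Then
$$N(x)=\sum_{\substack{r:\ \mu(r)=1\\ \phi(r)\le1/\epsilon}}\frac{c_r\,x}{(\log x)^{2-1/\phi(r)}}+O_\epsilon\left(\frac x{(\log x)^{2-\epsilon}}\right).$$
Here $c_1=e^\gamma$ and $c_6>0$. In particular,
$$N(x)=e^\gamma\frac x{\log x}+c_6\frac x{(\log x)^{3/2}}+O\left(\frac x{(\log x)^{7/4}}\right).$$
\end{thm}

The exponent $2$ is a natural limit. The integers $n=2p$ contribute to $N(x)$ the number of twin primes up to $x/2$, which is expected to have order $x/(\log x)^2$.

Theorems \ref{thm:formula} and \ref{thm:bounds} and the equivalence in Theorem \ref{thm:criterion} are unconditional. A proof of GRH has very recently been put forward (see \cite{liu}), and it would make \eqref{eq:prediction} and Theorem \ref{thm:expansion} unconditional too. We have not verified that proof, and so we keep the hypotheses explicit.

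Let us outline the argument. If $n=pm$ with $p>P(m)$, then we are asking that $p$ and $p+f(m)$ both be prime. The shift $f(m)$ may be an arbitrarily small power of $p$, so the major arcs in the circle method are too wide to be evaluated by classical means. We do not evaluate them. Instead we show that the Fourier transform of the distribution of $f(m)$ is close to the indicator function of an interval around $0$. To make the errors integrable, we split off the two largest prime factors of $m$, after which a qualitative estimate for the remaining factor suffices. Pollack and Singha Roy \cite[\S4]{PSR} use two large prime factors in the same way to control a sum over Dirichlet characters. In Section \ref{sec:expansion} we also use their device \cite[\S3]{PSR} of treating primes up to $\exp((\log x)^\epsilon)$ trivially and the rest by the Siegel--Walfisz theorem. The special role of the modulus $6$ for $A(n)$ is already visible in the work of Goldfeld \cite{goldfeld}.

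\subsection*{Notation and conventions:}
The letters $p$ and $q$ are reserved for primes, and $P(1)\coloneqq1$. We write $L\coloneqq\log x$ and $e(t)\coloneqq e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. The number of prime factors of $m$, with multiplicity, is $\Omega(m)$; note that $f(m)\le P(m)\Omega(m)$. We set $\kappa(h)\coloneqq|h|/\phi(|h|)$ for $h\ne0$, and recall that $\kappa(h)\ll\log\log(3|h|)$ and $\sum_{1\le h\le H}\kappa(h)^2\ll H$. We let $\Psi(Z,y)$ count the $k\le Z$ with $P(k)\le y$. With $u=\log Z/\log y$, we have $\Psi(Z,y)\ll Ze^{-u/2}$ for $Z\ge y\ge2$, and $\Psi(Z,y)\sim\rho(u)Z$ as $Z\to\infty$ with $u$ bounded (Dickman's theorem); see \cite[Chapter III.5]{tenenbaum}. We always take $x$ large in terms of all fixed parameters.

\section{Reduction to pairs of primes}
We need two standard sieve bounds. If $h\ge1$ and $\mathcal I$ is an interval of length at most $Y$, where $Y\ge2$, then
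\begin{equation}\label{eq:sieve}
\#\{p\in\mathcal I:\ p+h\text{ prime}\}\ll\kappa(h)\frac Y{(\log Y)^2}
\end{equation}
(see \cite[Chapter 3]{MV}). Moreover, as $X\to\infty$, uniformly for even $h\ge2$,
\begin{equation}\label{eq:sieve4}
\#\{p\le X:\ p+h\text{ prime}\}\le(4+o(1))\Sing(h)\frac X{(\log X)^2}
\end{equation}
\cite[Theorem 3.11]{HR}. Here $\Sing(h)$ is the Hardy--Littlewood singular series, which vanishes for odd $h$ and has mean value $1$.

For $X\ge2$, define a measure on $\mathbb R/\mathbb Z$ by
$$d\nu_X(\xi)\coloneqq\frac{(\log X)^2}X\Big|\sum_{p\le X}e(p\xi)\Big|^2d\xi.$$
Its Fourier coefficients are
$$C_X(h)\coloneqq\int e(h\xi)\,d\nu_X(\xi)=\frac{(\log X)^2}X\,\#\{(p,p'):\ p,p'\le X,\ p'-p=h\}.$$
Thus $C_X(0)\ll\log X$, and $C_X(h)\ll\kappa(h)$ for $h\ne0$. If $\delta\in(0,1/10)$ is fixed, $X$ is large and $X(1+\delta)^{-3}\le X'\le X$, then \eqref{eq:sieve} with $Y=3\delta X$ gives
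\begin{equation}\label{eq:stable}
C_{X'}(h)=C_X(h)+O(\delta\kappa(h))\qquad(h\ne0),
\end{equation}
with an absolute implied constant.

For $H\ge1$, we use the Fej\'er kernel
$$F_H(\xi)\coloneqq\frac1{H^2}\sum_{|h|\le H}(H-|h|)e(h\xi)=\sum_{j\in\mathbb Z}\left(\frac{\sin\pi H(\xi+j)}{\pi H(\xi+j)}\right)^2.$$
It satisfies $0\le F_H(\xi)\ll\min\{1,(H\|\xi\|)^{-2}\}$, and $F_H(\xi)\gg1$ for $\|\xi\|\le1/(2H)$. Our bounds for $C_X(h)$ therefore give
\begin{equation}\label{eq:mass}
\nu_X\big(\|\xi\|\le1/(2H)\big)\ll\int F_H\,d\nu_X\ll1\qquad(H\ge\log 2X).
\end{equation}

\begin{lem}\label{lem:variance}
Fix $\eta\in(0,1/2)$. As $X\to\infty$, uniformly for $X^\eta\le H\le X^{1-\eta}$,
$$\int F_H\,d\nu_X=1+V^*(X,H)+o(1).$$
\end{lem}
\begin{proof}
Let $D(t)\coloneqq\#\{p\le X:\ t<p\le t+H\}$. This function is $O(H)$, vanishes outside $[-H,X]$, and equals $\pi(t+H)-\pi(t)$ on $[0,X-H]$. Also
$$\int_{\mathbb R}D(t)\,dt=H\pi(X),\qquad\int_{\mathbb R}D(t)^2\,dt=\sum_{p,p'\le X}\max\{H-|p-p'|,0\}.$$
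Expanding the square in the definition of $V$, we get $V(X,H)=\int F_H\,d\nu_X-1+o(1)$. By \eqref{eq:sieve4}, the integral is at most $4+o(1)$, since $h=0$ and the odd $h$ contribute $o(1)$. Hence $V^*(X,H)=V(X,H)+o(1)$.
\end{proof}

We now return to $N(x)$. Put $\M\coloneqq\{m>1:\ mP(m)<x\}$, and for $m\in\M$ let
$$\Pi(m)\coloneqq\#\{P(m)<p\le x/m:\ p+f(m)\text{ prime}\},\qquad w(m)\coloneqq\frac1{m\log^2(x/m)}.$$
The number of $n\le x$ with $P(n)^2\mid n$ is $\ll\Psi(x,e^{\sqrt L})+xe^{-\sqrt L}\ll xe^{-\sqrt L/2}$. Every other composite $n\le x$ is uniquely of the form $pm$ with $m\in\M$ and $p>P(m)$. Together with \eqref{eq:sieve}, this shows that
\begin{equation}\label{eq:reduction}
N(x)=\sum_{m\in\M}\Pi(m)+O(xe^{-\sqrt L/2}),\qquad\Pi(m)\ll x\,w(m)\kappa(f(m)).
\end{equation}
The next lemma lets us discard any set of $m$ of small total weight. Its case $J=1$ recovers the upper bound of \cite{pollack} and \cite{LM}.

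\begin{lem}\label{lem:weights}
Uniformly for integers $J\ge1$,
\begin{equation}\label{eq:tail}
\sum_{\substack{m\in\M\\x/m\le x^{1/J}}}w(m)\kappa(f(m))^2\ll\frac{e^{-J/20}}L.
\end{equation}
Moreover, $\sum_{m\in\M}w(m)\sim e^\gamma/L$.
\end{lem}
\begin{proof}
Let $y\ge2$ and $\sigma\coloneqq1/(10\log y)$. We first show that
\begin{equation}\label{eq:rankin}
\sum_{\substack{m>1\\P(m)\le y}}\kappa(f(m))^2m^{\sigma-1}\ll\log y.
\end{equation}
For $2\le t\le y$, Mertens' estimates and the bound $1+\Omega(k)\ll(3/2)^{\Omega(k)}$ give
\begin{equation}\label{eq:euler}
\sum_{P(k)\le t}k^{\sigma-1}\ll\log t,\qquad\sum_{P(k)\le t}(1+\Omega(k))k^{\sigma-1}\ll(\log t)^{3/2}.
\end{equation}
Write $m=q^ak$ with $P(k)<q$, so that $f(m)\le aq(1+\Omega(k))$. Since $\kappa(h)^2\ll h^{1/8}$ and $\sigma<1/6$, the terms with $a\ge2$ contribute
$$\ll\sum_q\sum_{a\ge2}a\,q^{1/8-5a/6}(\log q)^{3/2}\ll1.$$
Now let $a=1$ and $q\in(Q,2Q]$, where $Q\in\{1,2,4,\dots\}$ and $Q<y$. For $h\ge1$,
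$$\kappa(h)^2\ll\sum_{d\mid h}d^{-1/2}\ll\sum_{\substack{d\mid h\\d\le\sqrt Q}}d^{-1/2}+h^{1/8}Q^{-1/4}.$$
By the Brun--Titchmarsh theorem, any residue class modulo $d\le\sqrt Q$ contains $\ll Q/(\phi(d)\log2Q)$ primes up to $2Q$. So for $P(k)\le2Q$,
$$\sum_{Q<q\le2Q}\frac{\kappa(q+f(k))^2}q\ll\frac1{\log2Q}+Q^{-1/8}(1+\Omega(k)).$$
As $q^\sigma\ll1$, it follows from \eqref{eq:euler} that each $Q$ contributes $O(1)$. This proves \eqref{eq:rankin}.

If $m\in\M$ and $x^{1/(j+1)}<x/m\le y\coloneqq x^{1/j}$, then $2\le P(m)\le y$ and $m^\sigma\ge e^{(j-1)/10}$. By \eqref{eq:rankin}, these $m$ contribute $\ll j^2L^{-2}e^{-j/10}\log y=je^{-j/10}/L$ to \eqref{eq:tail}. Summing over $j\ge J$ gives the first assertion.

For the second, fix $J\ge3$. The $m$ outside $(x^{1/J},x^{1-1/J})$ have total weight $O(1/(JL))$. For $M$ within this interval, Dickman's theorem and partial summation show that the sum of $1/m$ over $\M\cap(M,2M]$ is $\rho(\log M/\log(x/M))\log2+o(1)$. Hence
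$$L\sum_{m\in\M}w(m)=\int_{1/J}^{1-1/J}\rho\left(\frac1s-1\right)\frac{ds}{s^2}+O\left(\frac1J\right).$$
As $J\to\infty$, the integral tends to $\int_0^\infty\rho(v)\,dv=e^\gamma$.
\end{proof}

\section{Exponential sums over primes and smooth numbers}
Recall Vinogradov's estimate \cite[Chapter 25]{davenport}: if $(j,r)=1$ and $|\xi-j/r|\le r^{-2}$, then
\begin{equation}\label{eq:vinogradov}
\sum_{n\le Y}\Lambda(n)e(n\xi)\ll\big(Yr^{-1/2}+Y^{4/5}+(Yr)^{1/2}\big)(\log Y)^4.
\end{equation}

\begin{lem}\label{lem:primes}
Fix $\eta\in(0,1)$, and let $u(\xi)$ be the average of $e(q\xi)$ over the primes $q\in(Q,(1+\eta)Q]$. As $Q\to\infty$, uniformly in $\xi$,
$$|u(\xi)|\le\sup_{(j,r)=1}\frac1{\phi(r)}\min\left\{1,\frac1{\eta Q|\xi-j/r|}\right\}+o(1).$$
\end{lem}
\begin{proof}
We have $u(\xi)=(\eta Q)^{-1}\sum_{Q<n\le(1+\eta)Q}\Lambda(n)e(n\xi)+o(1)$. Choose a reduced fraction with $r\le Q/(\log Q)^{12}$ and $|\xi-j/r|\le(\log Q)^{12}/(rQ)$. If $r>(\log Q)^{12}$, then $u(\xi)=o(1)$ by \eqref{eq:vinogradov}. Otherwise, the Siegel--Walfisz theorem and partial summation give
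$$u(\xi)=\frac{\mu(r)}{\phi(r)}\cdot\frac1{\eta Q}\int_Q^{(1+\eta)Q}e\big((\xi-j/r)t\big)\,dt+o(1),$$
and the lemma follows.
\end{proof}

\begin{lem}\label{lem:smooth}
Fix $0<\lambda<\delta<1$. If $Z,y\in[x^\delta,x]$ and $\|\xi\|>x^{-\lambda}$, then
$$\sum_{\substack{k\le Z\\P(k)\le y}}e(\xi f(k))\ll(\lambda/\delta)^{1/4}Z,$$
with an absolute implied constant.
\end{lem}
\begin{proof}
Hal\'asz's theorem \cite[Corollary III.4.12]{tenenbaum} shows that if $g$ is multiplicative, $|g|\le1$ and $T\ge2$, then
$$\frac1Z\sum_{k\le Z}g(k)\ll(1+\Delta)e^{-\Delta}+T^{-1/2},\qquad\Delta\coloneqq\min_{|t|\le T}\sum_{q\le Z}\frac{1-\re(g(q)q^{-it})}q.$$
Take $g(k)=e(\xi f(k))$ if $P(k)\le y$, and $g(k)=0$ otherwise, and let $T\coloneqq2\delta/\lambda$. It suffices to prove that for $|t|\le T$,
\begin{equation}\label{eq:distance}
\sum_{x^\lambda<q\le x^\delta}\frac{1-\re(e(q\xi)q^{-it})}q\ge\frac13\sum_{x^\lambda<q\le x^\delta}\frac1q-O(1),
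\end{equation}
since the right side is $\frac13\log(\delta/\lambda)-O(1)$. Put $\eta\coloneqq1/(10T)$ and $Y\coloneqq1/\|2\xi\|$, allowing $Y=\infty$. We divide the primes in $(x^\lambda,x^\delta]$ into three ranges.

Suppose that some of them satisfy $q\le Y$. Then $\xi$ is at distance $1/(2Y)<x^{-\lambda}$ from a point of $\frac12\mathbb Z$, and this point is not an integer. Thus $e(q\xi)=-1+O(q/Y)$. These primes therefore contribute $\sum(1+\cos(t\log q))/q+O(1)$ to the left side of \eqref{eq:distance}. By the prime number theorem, $\sum\cos(t\log q)/q$ differs by $o(1)$ from the integral of $\cos(tv)/v$ over an interval of positive reals. Every such integral is bounded below by an absolute constant. So the contribution of this range is at least $\sum1/q-O(1)$.

The primes with $Y<q\le4Y/\eta$ have reciprocal sum $o(1)$, and may be ignored.

Apart from a set of reciprocal sum $o(1)$, the remaining primes fall into intervals $(Q,(1+\eta)Q]$ with $Q\ge4Y/\eta$. A fraction with denominator $r\le2$ is at distance at least $1/(2Y)$ from $\xi$, while $\phi(r)\ge2$ for $r\ge3$. So Lemma \ref{lem:primes} gives $|u(\xi)|\le\frac12+o(1)$. As $|q^{-it}-Q^{-it}|\le\frac1{10}$, each such interval contributes at least
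$$\frac{2/5-o(1)}{1+\eta}\sum_{Q<q\le(1+\eta)Q}\frac1q\ge\frac13\sum_{Q<q\le(1+\eta)Q}\frac1q.$$
This proves \eqref{eq:distance}.
\end{proof}

\section{The variance formula: Proof of Theorem \ref{thm:formula}}
Fix $\delta\in(0,1/10)$. In this section, implied constants are absolute unless marked otherwise. For a triple $(a,b,c)$ of positive reals, write $s\coloneqq1-a-b-c$, and let
$$\Reg\coloneqq\{(a,b,c):\ b<a<s\},\qquad\Reg_\delta\coloneqq\{(a,b,c):\ \min(b,\,c,\,a-b,\,s-a)\ge\delta\}.$$
Suppose that $Q_1=x^a$, $Q_2=x^b$ and $K=x^c$ are integer powers of $1+\delta$, with $(a,b,c)\in\Reg_\delta$. The corresponding \textsf{box} $B$ is the set of integers $m=q_1q_2k$ with
$$q_1\in(Q_1,(1+\delta)Q_1],\quad q_2\in(Q_2,(1+\delta)Q_2],\quad k\in(K,(1+\delta)K],\quad P(k)\le Q_2.$$
Here $q_1>q_2>P(k)$, so the boxes are disjoint subsets of $\M$, and
$$f(m)=q_1+q_2+f(k)\ll Q_1L.$$
To each box we attach $X\coloneqq x/(Q_1Q_2K)\ge Q_1x^\delta$ and the two masses
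$$Z_B\coloneqq\nu_X\left(\|\xi\|\le\frac1{Q_1L^2}\right),\qquad Z_B'\coloneqq\nu_X\left(\frac1{Q_1L^2}<\|\xi\|\le\frac{L^2}{Q_1}\right).$$
Both are $O(1)$ by \eqref{eq:mass}. The following proposition compares the count of prime pairs and the variance with the same quantity $Z_B$.

\begin{prop}\label{prop:box}
For every box $B$,
\begin{equation}\label{eq:box1}
\frac1{\#B}\sum_{m\in B}C_X(f(m))=Z_B+O(\delta+Z_B').
\end{equation}
If $X(1+\delta)^{-3}\le X'\le X$ and $Q_1\le H\le(1+\delta)Q_1$, then also
\begin{equation}\label{eq:box2}
1+V^*(X',H)=Z_B+O(\delta+Z_B').
\end{equation}
\end{prop}
\begin{proof}
Let $u_1(\xi)$, $u_2(\xi)$ and $u_0(\xi)$ be the averages of $e(q_1\xi)$, $e(q_2\xi)$ and $e(\xi f(k))$ over the ranges defining $B$. The left side of \eqref{eq:box1} is $\int u_0u_1u_2\,d\nu_X$.

The number of choices for $q_i$ is $n_i\gg_\delta Q_i/\log Q_i$. By \eqref{eq:sieve},
$$\int|u_i|^2\,d\nu_X=\frac1{n_i^2}\sum_{q_i,q_i'}C_X(q_i-q_i')\ll\frac L{n_i}+\frac{Q_i}{n_i^2(\log Q_i)^2}\sum_{1\le h\le Q_i}\kappa(h)^2\ll_\delta1.$$
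Hence $\int|u_1u_2|\,d\nu_X\ll_\delta1$. There are $\gg_\delta K$ choices for $k$, so Lemma \ref{lem:smooth} gives $u_0(\xi)\ll_\delta\lambda^{1/4}$ for $\|\xi\|>x^{-\lambda}$. We may therefore fix $\lambda=\lambda(\delta)\in(0,\delta)$ so small that
$$\int_{\|\xi\|>x^{-\lambda}}|u_0u_1u_2|\,d\nu_X\le\delta.$$

Next, suppose that $L^2/Q_1<\|\xi\|\le x^{-\lambda}$. In Lemma \ref{lem:primes}, applied to $u_1$, the fractions with $r=1$ give at most $1/(\delta L^2)$. Those with $2\le r\le L$ are at distance at least $1/(2L)$ from $\xi$, and those with $r>L$ have $1/\phi(r)=o(1)$. Thus $u_1(\xi)=o(1)$, and by \eqref{eq:mass} these $\xi$ contribute $o(1)$. The range defining $Z_B'$ contributes $O(Z_B')$. On the range defining $Z_B$ we have $u_0u_1u_2=1+O(1/L)$, because $f(m)\ll Q_1L$. This proves \eqref{eq:box1}.

By Lemma \ref{lem:variance} and \eqref{eq:stable},
$$1+V^*(X',H)=\int F_H\,d\nu_{X'}+o(1)=\int F_H\,d\nu_X+O(\delta).$$
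The kernel $F_H$ is $1+o(1)$ on the range defining $Z_B$, is $O(1)$ on the range defining $Z_B'$, and is $O(L^{-4})$ elsewhere. As $\nu_X$ has total mass $O(L)$, we obtain \eqref{eq:box2}.
\end{proof}

For $m\in B$, the number of pairs counted by $C_{x/m}(f(m))$ differs from $\Pi(m)$ by $O(P(m)+f(m))=O(XLx^{-\delta})$. So by \eqref{eq:stable},
$$\Pi(m)=x\,w(m)\big(C_X(f(m))+O(\delta\kappa(f(m)))\big).$$
The weight $w(m)$ varies by a factor $1+O(\delta)$ on $B$. Writing $W_B\coloneqq L\sum_{m\in B}w(m)$, we deduce from \eqref{eq:box1} that
\begin{equation}\label{eq:boxsum}
\frac Lx\sum_{m\in B}\Pi(m)=W_BZ_B+O\Big(W_BZ_B'+\delta L\sum_{m\in B}w(m)\kappa(f(m))\Big).
\end{equation}
The prime number theorem and Dickman's theorem give
$$\#B\sim\frac{\delta^3Q_1Q_2K\rho(c/b)}{abL^2}.$$
Let $\square_B$ be the cube of side $\log(1+\delta)/L$ whose least corner is $(a,b,c)$. Then
\begin{equation}\label{eq:volume}
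W_B=(1+O(\delta))\,\mm(\square_B),\qquad\text{where}\quad d\mm\coloneqq\frac{\rho(c/b)}{abs^2}\,da\,db\,dc.
\end{equation}
The cubes have disjoint interiors, and their union differs from $\Reg_\delta$ by a set of $\mm$-measure $o(1)$.

The masses $Z_B'$ are small on average. Indeed, a box is determined by $X$, $Q_1$ and $Q_2$, each of which takes $O_\delta(L)$ values. For given $X$, a point $\xi$ lies in the range defining $Z_B'$ for only $O_\delta(\log L)$ values of $Q_1$, and all these ranges are contained in $\|\xi\|\le x^{-\delta}$. Since $W_B\ll_\delta L^{-3}$, the bound \eqref{eq:mass} yields
\begin{equation}\label{eq:transition}
\sum_BW_BZ_B'\ll_\delta\frac{\log L}L.
\end{equation}

We next compute the image of $\mm$, on $\Reg$, under the map to $\theta\coloneqq a/s\in(0,1)$ and $v\coloneqq(b+c)/a\in(0,\infty)$. With $a$ and $d\coloneqq b+c$ held fixed,
$$\int_0^{\min(a,d)}\rho\left(\frac db-1\right)\frac{db}b=\int_{\max(v,1)}^\infty\rho(t-1)\frac{dt}t=\rho(v).$$
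We have $s=1/(1+\theta+\theta v)$, $a=\theta s$ and $d=\theta vs$. The Jacobian of $(a,d)$ with respect to $(\theta,v)$ is $\theta s^3=as^2$. So the image measure is $\rho(v)\,dv\,d\theta$, and in particular $\mm(\Reg)=e^\gamma$.

Now sum \eqref{eq:boxsum} over all boxes. By \eqref{eq:tail}, \eqref{eq:box2}, \eqref{eq:volume} and \eqref{eq:transition},
$$\frac Lx\sum_B\sum_{m\in B}\Pi(m)=\int_{\Reg_\delta}\big(1+V^*(x^s,x^a)\big)\,d\mm+O(\delta).$$
Put $\delta'\coloneqq\delta+\mm(\Reg\setminus\Reg_\delta)$, which tends to $0$ with $\delta$. By \eqref{eq:volume} and the second assertion of Lemma \ref{lem:weights}, the $m\in\M$ lying in no box have total weight $O(\delta'/L)$. By \eqref{eq:reduction}, \eqref{eq:tail} and the Cauchy--Schwarz inequality, they contribute $O(\sqrt{\delta'}\,x/L)$ to $N(x)$. As $V^*$ is bounded and $\delta$ is arbitrary, we conclude that
$$\frac LxN(x)=\int_\Reg\big(1+V^*(x^s,x^a)\big)\,d\mm+o(1).$$
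In the variables $\theta$ and $v$, this is Theorem \ref{thm:formula}.

\section{Primes in short intervals: Proof of Theorems \ref{thm:bounds} and \ref{thm:criterion}}
Let $\mathcal V(x)$ denote the double integral in Theorem \ref{thm:formula}. The lower bound in Theorem \ref{thm:bounds} holds because $\mathcal V(x)\ge0$.

For the upper bound, we use \cite[Corollary 1.4]{GM}. It implies that for fixed $\eta>0$ and $Y^{2/15+\eta}\le H\le Y^{0.99}$,
$$\pi(t+H)-\pi(t)=(1+o(1))\frac H{\log t}$$
for all but $o(Y)$ integers $t\in[Y,2Y]$. Longer intervals may be subdivided, and the Brun--Titchmarsh theorem bounds the contribution of the exceptional $t$. Hence $V(X,X^\theta)\to0$ for each fixed $\theta\in(2/15,1)$. By dominated convergence,
$$\limsup_{x\to\infty}\mathcal V(x)\le3\cdot\frac2{15}\int_0^\infty\rho(v)\,dv=\frac25e^\gamma.$$
This completes the proof of Theorem \ref{thm:bounds}.

By Theorem \ref{thm:formula}, the relation \eqref{eq:prediction} is equivalent to $\mathcal V(x)\to0$. Change variables from $v$ to $s=1/(1+\theta+\theta v)$. Then $\mathcal V(x)$ is the integral of the bounded nonnegative function $V^*(x^s,x^{s\theta})$ against a fixed integrable density on $(0,1)^2$. This density is positive for $s<1/2$. If \eqref{eq:criterion} holds, then the function tends to $0$ in measure on $(0,1)^2$, and so $\mathcal V(x)\to0$. Conversely, if $\mathcal V(x)\to0$, then the function tends to $0$ in measure on the part with $s<1/2$. That is \eqref{eq:criterion} with $\sqrt x$ in place of $x$.

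Finally, Selberg \cite{selberg} showed on the Riemann Hypothesis that the prime number theorem holds in almost all intervals of length $H$ near $X$, provided that $H/(\log X)^2\to\infty$. This gives $V(X,X^\theta)\to0$ for every fixed $\theta\in(0,1)$, and hence \eqref{eq:criterion}.

\section{The secondary terms: Proof of Theorem \ref{thm:expansion}}\label{sec:expansion}
We now assume GRH, and allow implied constants to depend on $\epsilon$. Call a quantity \textsf{negligible} if it is $O(xL^{5\epsilon-2})$. It is enough to prove the expansion with a negligible error, since we may then replace $\epsilon$ by $\epsilon/5$. Put
$$y_0\coloneqq\exp(L^\epsilon),\qquad J\coloneqq\lceil40\log L\rceil,\qquad R\coloneqq L^{100},$$
and define the truncated singular series
$$\Sing_R(h)\coloneqq\sum_{r\le R}\frac{\mu(r)^2}{\phi(r)^2}\sum_{\substack{a\bmod r\\(a,r)=1}}e(ah/r).$$
Note that $\Sing_R(h)\ll\log L$. Let $\Theta(X,h)\coloneqq\sum_{n\le X-h}\Lambda(n)\Lambda(n+h)$. The next lemma is our only use of GRH.

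\begin{lem}\label{lem:ternary}
Suppose that $X\le x$ and $y_0\le Q\le XL^{-10}$. Let $\mathcal I\subseteq[Q,2Q]$ be an interval, and let $b$ be an integer with $0\le b\ll QL$. Then
$$\sum_{q\in\mathcal I}\big(\Theta(X,q+b)-X\Sing_R(q+b)\big)\ll XQL^{-20}+XL^{-8}\sum_{q\in\mathcal I}1.$$
\end{lem}
\begin{proof}
Put
$$S(\xi)\coloneqq\sum_{n\le X}\Lambda(n)e(n\xi),\qquad S_0(\xi)\coloneqq\sum_{n\le X}e(n\xi),\qquad U(\xi)\coloneqq\sum_{q\in\mathcal I}e((q+b)\xi).$$
Then $\sum_{q\in\mathcal I}\Theta(X,q+b)=\int_0^1U|S|^2\,d\xi$. We take as major arcs the disjoint intervals $|\xi-a/r|\le R/Q$ with $r\le R$ and $(a,r)=1$. Off these arcs, Dirichlet's theorem and \eqref{eq:vinogradov} give $U(\xi)\ll QL^{-46}$. As $\int_0^1|S|^2\,d\xi\ll XL$, the minor arcs contribute $O(XQL^{-45})$.

For $(j,r)=1$, let $\mathcal E(t)\coloneqq\psi(t;r,j)-t/\phi(r)$. Under GRH, we have $\mathcal E(t)\ll X^{1/2}L^2$ for $0\le t\le2X$. We also have Prachar's extension \cite{prachar} of Selberg's estimate,
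$$\int_0^X|\mathcal E(t+H)-\mathcal E(t)|^2\,dt\ll HXL^4\qquad(1\le H\le X).$$
Take $H\coloneqq Q/(2R)$. Let $d_n\coloneqq\Lambda(n)e(an/r)-\mu(r)/\phi(r)$ for $1\le n\le X$, and $d_n\coloneqq0$ otherwise. Gallagher's lemma \cite[Lemma 1]{gallagher} gives
\begin{align*}
\int_{-R/Q}^{R/Q}\left|S\left(\frac ar+\alpha\right)-\frac{\mu(r)}{\phi(r)}S_0(\alpha)\right|^2d\alpha&\ll\frac1{H^2}\int_{\mathbb R}\Big|\sum_{t<n\le t+H}d_n\Big|^2dt\\
&\ll\left(\frac XQ+X^{1/2}\right)L^{O(1)}\ll XQ^{-1/2}L^{O(1)}.
\end{align*}
Here we used the mean square estimate for $0\le t\le X-H$. On the two end ranges, each of length $H$, we bounded the square by the product of the trivial bound $O(HL)$ and the pointwise bound $X^{1/2}L^{O(1)}$.

By the Cauchy--Schwarz inequality, we may now replace $|S|^2$ by $\mu(r)^2\phi(r)^{-2}|S_0(\alpha)|^2$ on every major arc, at a total cost of $XQ^{3/4}L^{O(1)}\ll XQL^{-20}$. For $0\le h\ll QL$,
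$$\int_{-R/Q}^{R/Q}e(h\alpha)|S_0(\alpha)|^2\,d\alpha=X+O(QL)=X+O(XL^{-9}).$$
Summing over $q$, $a$ and $r$ completes the proof.
\end{proof}

Let $\M'$ be the set of $m\in\M$ satisfying
$$x/m>x^{1/J},\qquad P(m)>y_0,\qquad P(m)^2\nmid m,\qquad P(m)\le x/(mL^{10}).$$
We claim that
\begin{equation}\label{eq:discard}
\sum_{m\in\M\setminus\M'}w(m)\ll L^{2\epsilon-2}.
\end{equation}
The $m$ failing the first condition are covered by \eqref{eq:tail}. For all other $m$ we have $w(m)\le J^2/(mL^2)$, so it suffices to bound reciprocal sums. The $m$ failing the second or third condition have reciprocal sum $O(L^\epsilon+L/y_0)$. If $m=qk$, with $q=P(m)$, fails only the last condition, then $q>x^{1/J}L^{-10}$ and $x/(kL^{10})<q^2<x/k$. For each $k$, the sum of $1/q$ is then $O(J\log L/L)$. Summing over $k$ gives $O(J\log L)$, and \eqref{eq:discard} follows.

Since $\kappa(f(m))$ and $\Sing_R(f(m))$ are $O(\log L)$, the $m\in\M\setminus\M'$ make a negligible contribution to both $\sum\Pi(m)$ and $x\sum w(m)\Sing_R(f(m))$. For $m\in\M'$ and $X=x/m$, we have $f(m)\ll XL^{-9}$. Treating the primes below $XL^{-8}$ and the proper prime powers trivially, and using \eqref{eq:sieve} for the other primes, we find that
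$$\Pi(m)=\frac{\Theta(X,f(m))}{(\log X)^2}+O\left(\frac{X(\log L)^2}{(\log X)^3}\right).$$
These errors have a negligible sum, since $\log X>L/J$ and $\sum w(m)\ll1/L$.

Write $m=qk$ with $q=P(m)$. For given $k$, the condition $m\in\M'$ says that $q$ lies in a certain interval. Cut this into $O(L^{11})$ intervals, each contained in $[Q,Q(1+L^{-10})]$, where $Q$ is its left endpoint. On each of them we replace $x/m$ by $x/(kQ)$, at a total cost of $O(xL^{-8})$, and apply Lemma \ref{lem:ternary} with $b=f(k)$. The errors from the lemma add up to
$$\ll L^{11}\sum_{k\le x}\frac x{kL^{20}}+\sum_{m\le x}\frac x{mL^8}\ll xL^{-7}.$$
For an arithmetic function $g$, write $\Sigma(g)\coloneqq\sum_{m\in\M}g(m)w(m)$, and let $g_{a/r}(m)\coloneqq e(af(m)/r)$. We have shown that
\begin{equation}\label{eq:arcs}
N(x)=x\sum_{r\le R}\frac{\mu(r)^2}{\phi(r)^2}\sum_{\substack{a\bmod r\\(a,r)=1}}\Sigma(g_{a/r})+O(xL^{5\epsilon-2}).
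\end{equation}

It remains to estimate $\Sigma(g_{a/r})$. Let $\tau_z(n)$ be the Dirichlet coefficients of $\zeta(s)^z$. For $0<z\le1$, they satisfy $0\le\tau_z(n)\le1$.

\begin{lem}\label{lem:twists}
Let $r\le R$ and $(a,r)=1$, and put $g\coloneqq g_{a/r}$ and $z\coloneqq\mu(r)/\phi(r)$. If $z\le\epsilon$, then $\Sigma(g)\ll L^{4\epsilon-2}$. If $z>\epsilon$, then
$$\Sigma(g)=E(a/r)\Sigma(\tau_z)+O(L^{4\epsilon-2}).$$
\end{lem}
\begin{proof}
There is nothing to prove for $r=1$, so assume that $r>1$. Put $E\coloneqq E(a/r)$ if $z>\epsilon$, and $E\coloneqq0$ otherwise. Only $O(1)$ values of $r$ have $z>\epsilon$. We first show that for $1\le M,y\le x$,
\begin{equation}\label{eq:logsums}
\sum_{\substack{k\le M\\P(k)\le y}}\frac{g(k)-E\tau_z(k)}k\ll L^{3\epsilon}.
\end{equation}
This is trivial for $y\le y_0$, so let $y>y_0$. Define
$$G(s)\coloneqq\prod_{p\le y}\sum_{j\ge0}\frac{g(p^j)}{p^{j(1+s)}},\qquad G_z(s)\coloneqq\prod_{p\le y}\left(1-\frac1{p^{1+s}}\right)^{-z}.$$
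By Perron's formula, the left side of \eqref{eq:logsums} is
\begin{equation}\label{eq:perron}
\ll1+\int_{-L}^L\frac{|G(s)-EG_z(s)|}{|s|}\,dt,\qquad s=\frac1L+it.
\end{equation}
The Siegel--Walfisz theorem gives
\begin{equation}\label{eq:SW}
\sum_{y_0<p\le Y}g(p)=z\int_{y_0}^Y\frac{dv}{\log v}+O(YL^{-10})\qquad(y_0\le Y\le x),
\end{equation}
and the same holds with $\tau_z$ in place of $g$. Estimating the primes up to $y_0$ trivially, we obtain
$$|G(s)|+|G_z(s)|\ll L^\epsilon\exp\left(z\int_{L^\epsilon}^{\log y}e^{-v/L}\cos(tv)\frac{dv}v\right).$$
The integrand is positive for $v\le1/|t|$, and the range $v>1/|t|$ contributes $O(1)$. So the integral lies between $-O(1)$ and $\log L$, and is $O(1)$ when $|t|\ge1$. If $z\le\epsilon$, it follows that $G(s)\ll L^{2\epsilon}$, which proves \eqref{eq:logsums} in this case.

Suppose that $z>\epsilon$. The range $|t|\ge1$ contributes $O(L^\epsilon\log L)$ to \eqref{eq:perron}. As $r$ is bounded, we have $\sum_{p\le Y}(g(p)-z)\ll Y\exp(-c\sqrt{\log Y})$ for all $Y\ge2$ and some $c>0$. By partial summation, $G/G_z$ has bounded derivative for $\re s\ge0$ and $|s|\le2$, and its value at $0$ is $E+O(1/L)$. Thus for $|t|\le1$,
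$$G(s)-EG_z(s)\ll|s|\,|G_z(s)|\ll|s|^{1-z}.$$
In the last step we used the bound $\re\sum_{p\le y}p^{-1-s}\le\log(1/|s|)+O(1)$, a consequence of the prime number theorem. Since $z\le1/2$, this range contributes $O(1)$ to \eqref{eq:perron}. This proves \eqref{eq:logsums}.

By \eqref{eq:tail}, we may restrict the sums in the lemma to $x/m>x^{1/J}$. Write $m=q^jk$ with $P(k)<q$. For given $q^j$, the integer $k$ runs over an initial segment of those with $P(k)<q$. The factor $1/\log^2(x/m)$ is monotone in $k$ and at most $J^2/L^2$. By \eqref{eq:logsums} and partial summation, we may replace $g(k)$ by $E\tau_z(k)$ with a total error
$$\ll J^2L^{3\epsilon-2}\sum_{q^j\le x}q^{-j}\ll L^{4\epsilon-2}.$$
This settles the case $z\le\epsilon$. In the other case we must still replace $g(q^j)$ by $\tau_z(q^j)$. The terms with $q\le y_0$ or $j\ge2$ are covered by \eqref{eq:discard}. For the rest, we fix $k$ and sum over $q$. By \eqref{eq:SW}, the sum of $(g(q)-z)/q$ over any subinterval of $(y_0,x]$ is $O(L^{-9})$, so the total error is $O(L^{-8})$.
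\end{proof}

\begin{lem}\label{lem:main}
For fixed $z\in(0,1]$, we have $\Sigma(\tau_z)=I(z)L^{z-2}+O(L^{2\epsilon-2})$.
\end{lem}
\begin{proof}
Let $\Psi_z(M,y)$ be the sum of $\tau_z(m)$ over $m\le M$ with $P(m)\le y$. Then
$$\int_2^{x/2}\big(\Psi_z(x/t,t)-1\big)\frac{dt}{(\log t)^2}=\sum_{m\in\M}\tau_z(m)\int_{P(m)}^{x/m}\frac{dt}{(\log t)^2}.$$
The inner integral is $O(xw(m))$ for all $m\in\M$, and equals $xw(m)(1+O(J/L))$ for $m\in\M'$. By \eqref{eq:discard}, the right side is $x\Sigma(\tau_z)+O(xL^{2\epsilon-2})$.

On the left, the term $-1$ and the range $t\le x^{1/J}$ contribute $O(xL^{-2})$. In the remaining range we use the estimate
$$\Psi_z(M,y)=M\rho_z(u)(\log y)^{z-1}(1+O(\varrho)),\qquad u\coloneqq\frac{\log M}{\log y}.$$
For $2\le M\le y$, this is the Selberg--Delange theorem, with $\varrho=1/\log M$ \cite[Chapter II.5]{tenenbaum}. For $M\ge y\ge\exp((\log\log M)^2)$, it holds with $\varrho=\log(u+1)/\log y+(\log y)^{-z}$; see \cite{smida} or \cite{TW}. With $M=x/t$ and $y=t$, the error terms contribute $xL^{-2}(\log L)^{O(1)}$. As $\log t=L/(1+u)$, the main term gives
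$$xL^{z-2}\int_{\log2/\log(x/2)}^{J-1}\rho_z(u)(1+u)^{1-z}\,du=xL^{z-2}\big(I(z)+O(L^{-z})\big),$$
where we used the standard bound $\rho_z(u)\ll e^{-u}$ for $u\ge1$.
\end{proof}

Insert Lemmas \ref{lem:twists} and \ref{lem:main} into \eqref{eq:arcs}. Since $\sum_{r\le R}1/\phi(r)\ll\log L$, the total error is negligible, and we obtain the expansion in Theorem \ref{thm:expansion}. Clearly $c_1=I(1)=e^\gamma$. The only $r$ with $\mu(r)=1$ and $\phi(r)\le4$ are $1$, $6$ and $10$, which gives the final display of the theorem.

It remains to check that $c_6=\frac12I(\frac12)\re E(1/6)$ is positive. Since $\rho_{1/2}$ is positive, so is $I(\frac12)$. In $E(1/6)$, the factor at $p=2$ is a positive multiple of $1+e(1/3)$ if $f=\beta$, and of $(1-\frac12e(1/3))^{-1}$ if $f=A$. In both cases its argument lies in $[0,\pi/3]$. The factor at $p=3$ is positive. For $p\ge5$, we have $e(p/6)=\frac12+\frac{\sqrt3}2i\chi(p)$, where $\chi$ is the nonprincipal character modulo $6$. The argument of the factor at $p$ therefore differs from $\frac{\sqrt3}2\chi(p)/p$ by at most $2/(p(p-1))$. Now
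$$\prod_p\left(1-\frac{\chi(p)}p\right)^{-1}=\frac\pi{2\sqrt3},\qquad\sum_{p\ge5}\frac1{p(p-1)}<0.11,$$
so that $|\sum_p\chi(p)/p|<0.16$. Hence the product over $p\ge5$ is nonzero, and its argument is smaller in absolute value than $0.16+0.22<\pi/6$. It follows that $\re E(1/6)>0$, and the proof of Theorem \ref{thm:expansion} is complete.

\end{document}
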